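\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theoremLetter}{Theorem}
\renewcommand{\thetheoremLetter}{\Alph{theoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cc}{\widehat{\mathcal{C}}}
\newcommand{\Cb}{\overline{\mathcal{C}}}
\newcommand{\Lc}{\widehat{\Lambda}}
\newcommand{\Oc}{\widehat{\Omega}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Vol}{Vol}
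\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gram}{Gram}

\title[A sharp bound on the volume of maximal representations]{A sharp bound on the volume of maximal representations into $\SO_0(2,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lemistre's theorem that the volume of a maximal representation of a genus $g$ surface group into $\SO_0(2,3)$ is at most a constant times $g$. The proof rests on the Chern--Gauss--Bonnet formula. It yields the optimal bound $\frac{8\pi^2}{3}(g-1)$, which every Hitchin representation attains.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\geq 2$ and let $\Gamma=\pi_1(\Sigma_g)$. The holonomies of hyperbolic structures on $\Sigma_g$ fill whole components of the space of representations of $\Gamma$ into $\SO_0(2,1)$. Higher Teichm\"uller theory deals with components that behave similarly in other Lie groups, such as those formed by Hitchin representations (see \cite{Hit92}, \cite{Lab06}) and by maximal representations (see \cite{BIW10}). Both notions make sense for $\SO_0(2,3)$, where the first is a special case of the second.

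A maximal representation $\rho:\Gamma\to\SO_0(2,q+1)$ gives an action of $\Gamma$ on the pseudo-hyperbolic space $\HH^{2,q}$. The convex hull $\C$ of the limit set in $\HH^{2,q}$ has a compact quotient (see \cite{DGK18}, \cite{CTT19}), called the convex core, and the \emph{volume} of $\rho$ is
\[\Vol(\rho)=\Vol(\C/\Gamma).\]

For $q=0$ this is the area $4\pi(g-1)$ of a hyperbolic surface. For $q=1$, Bonsante, Seppi and Tamburelli \cite{BST17} showed that it is unbounded in each genus. For $q=2$, Lemistre \cite[Theorem A]{Lem26a} proved that $\Vol(\rho)\leq Cg$ for a universal constant $C$. His proof uses the invariant maximal surface of Collier, Tholozan and Toulisse \cite{CTT19}. Elliptic estimates show that the convex core becomes exponentially thin away from the curved part of this surface, and this decay is then integrated. We give a different proof, which needs neither the maximal surface nor any differential equation, and which provides the constant.

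\begin{theoremLetter}\label{thm:A}
Let $g\geq2$. Every maximal representation $\rho:\pi_1(\Sigma_g)\to\SO_0(2,3)$ satisfies
\[\Vol(\rho)\leq\frac{8\pi^2}{3}\,(g-1).\]
\end{theoremLetter}

Lemistre also bounds the volume from below on the Gothen components \cite[Theorem B]{Lem26a}. We do not reprove that bound in general. On the Hitchin component, our method gives the exact value, and shows that Theorem \ref{thm:A} is optimal in every genus.

\begin{theoremLetter}\label{thm:B}
Every Hitchin representation $\rho:\pi_1(\Sigma_g)\to\SO_0(2,3)$ has volume $\frac{8\pi^2}{3}(g-1)$.
\end{theoremLetter}

\textbf{Strategy of the proof of Theorem \ref{thm:A}.}
The convex core has dimension $4$ and constant curvature. By the Chern--Gauss--Bonnet formula, its volume is $\frac{8\pi^2}{3}(g-1)$ minus a boundary term, so we only need the sign of that term. Convexity alone does not give it, because the boundary is Lorentzian: bending along a spacelike plane and bending along a Lorentzian plane count with opposite signs. However, any three points of the limit set span a spacelike triangle. A polytope with vertices in the limit set is therefore bent only in the first way (Section \ref{sec:inside}). Such polytopes approximate $\C$ from inside. Invariant convex sets with regular boundary, to which the formula applies, approximate it from outside (Section \ref{sec:outside}). The boundary term depends continuously on the convex set, and the theorem follows.

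The tools are classical. Computing even-dimensional volumes from Euler characteristics and angles is an old idea (see \cite{AW43}), and we take the pseudo-Riemannian formula from \cite{Alt95} and \cite{GP15}. The continuity we need is that of normal cycles (see \cite{Zah86}, \cite{HS13}), which are used in pseudo-Riemannian geometry in \cite{BFS22}. For $q=1$, volume and bending are compared in \cite{BST17}. Ideal polytopes of $\HH^{2,2}$ are studied in \cite{Lem26b}, where they are shown to have finite volume. We use no result of \cite{Lem26a} or \cite{Lem26b}.

\textbf{Organisation.}
Section \ref{sec:prelim} gathers the standard material. Theorem \ref{thm:A} is proved in Section \ref{sec:upper} and Theorem \ref{thm:B} in Section \ref{sec:hitchin}. Lemistre derives his bound from an integral inequality on maximal surfaces \cite[Theorem C]{Lem26a}. We do not need it, but Appendix \ref{app}, which is independent of the rest, gives it a short proof too.

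\section{Preliminaries}\label{sec:prelim}

\subsection{Pseudo-hyperbolic space}

Let $\R^{2,3}$ be $\R^2\oplus\R^3$ with the form $\scal{(a,b)}{(a',b')}=a\cdot a'-b\cdot b'$ and the usual determinant. A vector $v$ is \emph{timelike} if $\scal vv<0$, and $\HH^{2,2}\subset\mathbb P(\R^{2,3})$ is the set of timelike lines. We represent its points by vectors $x$ with $\scal xx=-1$. The tangent space at $x$ is then $x^\perp$. The induced metric has signature $(2,2)$ and curvature $-1$, and its volume density is $|\det(x,\cdot,\cdot,\cdot,\cdot)|$.

\subsection{Maximal representations and their convex core}

We use maximality only through the following facts, which underlie the definition of the volume. The description of the limit set comes from \cite{BILW05} (see also \cite{CTT19}). Cocompactness is \cite[Theorem 1.11]{DGK18}, extended to reducible representations in \cite[Theorem 1.24]{DGK24}.

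\begin{theorem}\label{thm:known}
A maximal representation $\rho:\Gamma\to\SO_0(2,3)$ is faithful and discrete. Its limit set $\Lambda\subset\mathbb P(\R^{2,3})$ is a topological circle of isotropic lines, which lifts continuously to a cone $\Lc\subset\R^{2,3}\setminus\{0\}$ such that
\begin{equation}\label{eq:negative}
\scal\xi\eta<0\qquad\text{for all non-collinear }\xi,\eta\in\Lc.
\end{equation}
Let $\Cc$ be the closed convex cone generated by $\Lc$, and $\Cb$ its projectivisation. Then $\Gamma$ acts cocompactly on $\C=\Cb\setminus\Lambda$.
\end{theorem}

The cone $\Lc$ is unique up to sign, so each element of $\rho(\Gamma)$ preserves it after multiplication by $\pm1$. We let $\Gamma$ act on $\R^{2,3}$ in this way. It then preserves the open convex cone
\[\Oc=\{x\in\R^{2,3}\mid\scal x\xi<0\text{ for all }\xi\in\Lc\},\]
whose closure is dual to $\Cc$. By \eqref{eq:negative}, the projectivisation $\Omega$ of $\Oc$ contains $\C$.

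If $\Lambda$ lies in a hyperplane, then $\Vol(\rho)=0$. \emph{We assume from now on that $\Lambda$ spans $\R^{2,3}$.} Choose $o$ in the interior of $\Cc$ and work in the affine chart $\A=\{y\mid\scal oy=-1\}$. There, $\Cb\subset\overline\Omega$ are convex bodies, that is, compact convex sets with non-empty interior. The group $\Gamma$ is discrete, torsion-free and preserves the Hilbert metric of $\Omega$, so it acts properly and freely on $\Omega$.

The next lemma is well known.

\begin{lemma}\label{lem:linear}
\leavevmode
\begin{enumerate}
\item Three distinct points of $\Lambda$ span a subspace of signature $(2,1)$.
\item A non-zero vector in the closure of $\Oc$ is timelike or belongs to $\Lc$. In particular, $\Omega\subset\HH^{2,2}$.
\item A hyperplane that meets $\Omega$ but not the interior of $\C$ is the orthogonal of a timelike vector.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Gram matrix of lifts $\xi,\eta,\zeta\in\Lc$ has trace zero and determinant $2\scal\xi\eta\scal\eta\zeta\scal\zeta\xi<0$.

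(2) Normalise the vectors of $\Lc$ to lie in $\Sph^1\times\Sph^2$. By \eqref{eq:negative}, the projection to $\Sph^1$ is injective on them. A continuous injection between circles is onto. Now let $p=(a,b)\neq 0$ be a vector in the closure of $\Oc$ that is not timelike, scaled so that $|b|\leq|a|=1$. There is a vector $\xi=(a,b')\in\Lc$, and $0\geq\scal p\xi=1-b\cdot b'$ forces $p=\xi$.

(3) The hyperplane is $p^\perp$ for some $p$ in the closure of $\Oc$. It meets $\Omega$, so $p\notin\Lc$, and (2) applies.
\end{proof}

\subsection{The Chern--Gauss--Bonnet formula}

\begin{theorem}[{\cite{Alt95}, \cite[Theorem 1.4]{GP15}}]\label{thm:CGB}
Let $M$ be a compact manifold locally isometric to $\HH^{2,2}$, with $C^2$ boundary whose outward unit normal $\nu$ is timelike. Let $\sigma_1$ and $\sigma_3$ be the trace and the determinant of the endomorphism $\nabla\nu$ of $T\partial M$. Then
\[\Vol(M)+\frac13\int_{\partial M}\sigma_1+\frac23\int_{\partial M}\sigma_3=-\frac{4\pi^2}{3}\,\chi(M).\]
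\end{theorem}

To obtain this form, apply the cited theorem to the opposite metric, which has curvature $+1$ and for which $\nu$ is spacelike. The integrands are then those of a domain in the round $4$-sphere, and signature $(2,2)$ contributes a global factor $-1$. The formula passes from smooth to $C^2$ boundaries by approximation, and to non-orientable manifolds by taking a double cover.

\begin{example}
Let us check the signs on the tube of radius $t$ around a closed totally geodesic hyperbolic surface of area $a=-2\pi\chi$. Its volume is $\frac{2\pi a}{3}(1-\cos^3t)$ and its boundary has volume $2\pi a\sin t\cos^2t$. The eigenvalues of $\nabla\nu$ are $-\tan t$, $-\tan t$ and $\cot t$. The left-hand side is thus $\frac{2\pi a}{3}$ for every $t$, as required.
\end{example}

\subsection{Normal cycles}

Give $\A$ an auxiliary Euclidean metric, and orient it by $\det(y,\cdot,\cdot,\cdot,\cdot)$ for $y\in\A$. The \emph{normal cycle} $N(K)\subset\A\times\Sph^3$ of a convex body $K$ consists of the pairs $(y,u)$, where $y\in\partial K$ and $u$ is the outward Euclidean unit normal of a supporting hyperplane at $y$. The map $(y,u)\mapsto y+u$ is a bi-Lipschitz homeomorphism from $N(K)$ onto the boundary of the $1$-neighbourhood of $K$. We use it to orient $N(K)$.

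\begin{lemma}[see \cite{HS13}]\label{lem:continuity}
Let $K_j\to K$ be convex bodies converging for the Hausdorff distance. Then the $N(K_j)$ converge to $N(K)$ for the Hausdorff distance and have bounded Euclidean $3$-volume. Moreover, $\int_{N(K_j)}\omega\to\int_{N(K)}\omega$ for every smooth $3$-form $\omega$ on $\A\times\Sph^3$.
\end{lemma}

\begin{proof}
Take a large sphere enclosing all these bodies, at distance at least $1$ from them. If $r$ is the nearest point projection onto $K$, then
\[n(z)=\Bigl(r(z),\frac{z-r(z)}{|z-r(z)|}\Bigr)\]
is an orientation-preserving parametrisation of $N(K)$ by this sphere. Define $n_j$ likewise. Nearest point projections are $1$-Lipschitz and depend continuously on the body, so the $n_j$ are uniformly Lipschitz and converge uniformly to $n$. This gives the first two assertions. For the last, extend $\omega$ to $\A\times\R^4$. Stokes' formula for the affine homotopy between $n$ and $n_j$ bounds $|\int n_j^*\omega-\int n^*\omega|$ by a constant times $\|n_j-n\|_\infty$.
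\end{proof}

\section{Upper bound on the volume}\label{sec:upper}

\subsection{The boundary terms}\label{sec:terms}

We first write the boundary terms of Theorem \ref{thm:CGB} as integrals over the normal cycle. A pair $(y,u)\in\Omega\times\Sph^3$ determines the hyperplane through $y$ with Euclidean normal $u$. Let $\mathcal U$ be the open set of pairs for which this hyperplane is the orthogonal of a timelike vector. We define two smooth maps $x,\nu:\mathcal U\to\R^{2,3}$:
\begin{itemize}
\item $x=y/\sqrt{-\scal yy}$, which depends only on $y$;
\item $\nu$ is the unit timelike vector orthogonal to the hyperplane and lying on the same side of it as $u$. It depends only on the co-oriented hyperplane.
\end{itemize}
Define $3$-forms $\omega_0,\dots,\omega_3$ on $\mathcal U$ by
\[\sum_{k=0}^3t^k\,\omega_k(v_1,v_2,v_3)=\det(x,\nu,L_tv_1,L_tv_2,L_tv_3),\qquad L_t=\dd x+t\,\dd\nu.\]
Consider the normal cycle of a convex body with $C^2$ boundary in $\Omega$. On the part lying in $\mathcal U$, the form $\omega_0$ is the pseudo-Riemannian volume form of the boundary, and $\dd\nu=\nabla\nu\circ\dd x$. On that part we therefore have
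\begin{equation}\label{eq:smooth}
\omega_1=\sigma_1\,\omega_0,\qquad\omega_3=\sigma_3\,\omega_0.
\end{equation}

Since $\C/\Gamma$ is compact, there is a smooth function $\psi\geq0$ with compact support in $\Omega$ such that $\sum_{\gamma\in\Gamma}\psi\circ\gamma=1$ on an invariant neighbourhood of $\C$. By Lemma \ref{lem:linear}(3), the part of $N(\Cb)$ above $\supp\psi$ is a compact subset of $\mathcal U$. Let $\mathcal Z\subset\mathcal U$ be a compact neighbourhood of it. For every convex body $K$ close enough to $\Cb$, the part of $N(K)$ above $\supp\psi$ lies in $\mathcal Z$ by Lemma \ref{lem:continuity}, and we can set
\[I_k(K)=\int_{N(K)}\psi(y)\,\omega_k\qquad(k=1,3).\]
Multiply $\psi\omega_k$ by a compactly supported function on $\mathcal U$ equal to $1$ on $\mathcal Z$. This does not change $I_k(K)$, so Lemma \ref{lem:continuity} gives
\begin{equation}\label{eq:limit}
I_k(K)\longrightarrow I_k(\Cb)\qquad\text{as }K\to\Cb.
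\end{equation}

\subsection{Approximation from inside}\label{sec:inside}

Let $P$ be the convex hull of finitely many points of $\Lambda$, and let $F$ be a $2$-dimensional face of $P$. By Lemma \ref{lem:linear}(1), the span $E$ of $F$ has signature $(2,1)$. Thus $F$ is an ideal polygon in a hyperbolic plane, whose area element we write $\dd A$, and $E^\perp$ is negative definite. The normals $\nu$ of the supporting hyperplanes along $F$ describe an arc of the unit circle of $E^\perp$. Let $\theta_F>0$ be its length.

\begin{proposition}\label{prop:polytope}
If $P$ is close enough to $\Cb$, then $I_3(P)=0$ and
\[I_1(P)=\sum_{\dim F=2}\theta_F\int_F\psi\,\dd A\ \geq\ 0.\]
\end{proposition}

\begin{proof}
The cycle $N(P)$ is the union of the pieces $F\times N_F$, where $F$ is a proper face and $N_F\subset\Sph^3$, of dimension $3-\dim F$, is its set of outward normals. On such a piece, $x$ depends only on the first factor and $\nu$ only on the second. Hence $\omega_k$ vanishes there unless $\dim N_F=k$. So only vertices contribute to $I_3(P)$. They lie outside $\Omega$, and $I_3(P)=0$.

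Likewise, only $2$-dimensional faces $F$ contribute to $I_1(P)$. Let $e_1,e_2$ be tangent to $F$, let $\dot u$ be tangent to $N_F$, and write $\dot\nu=\dd\nu(\dot u)$. Then
\begin{equation}\label{eq:ridge}
\omega_1(e_1,e_2,\dot u)=\det\bigl(x,\nu,\dd x(e_1),\dd x(e_2),\dot\nu\bigr).
\end{equation}
The vectors $x,\dd x(e_1),\dd x(e_2)$ lie in $E$ and the vectors $\nu,\dot\nu$ lie in $E^\perp$. Therefore $|\omega_1|=\dd A\,\dd\theta$, where $\theta$ is the arc length travelled by $\nu$.

It remains to see that $\omega_1$ is positive. The basis $(e_1,e_2,\dot u)$ is positively oriented when $\det(y,u,e_1,e_2,\dot u)>0$. The triples $(y,e_1,e_2)$ and $(x,\dd x(e_1),\dd x(e_2))$ give the same orientation of $E$. So we must check that $(u,\dot u)$ and $(\nu,\dot\nu)$ give the same orientation of the plane $\R^{2,3}/E$. This plane carries two \emph{definite} scalar products, one from the Euclidean normal plane of $F$ and one from $E^\perp$. A supporting hyperplane along $F$ projects to a line in it. The vectors $u$ and $\nu$ project to the unit normals of this line for the two scalar products, on the same side. When a line rotates, its normal for a definite scalar product rotates in the same direction. Hence the two orientations agree.
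\end{proof}

\subsection{Approximation from outside}\label{sec:outside}

Invariant convex neighbourhoods with regular boundary are a standard device (compare \cite{DGK18}). Here they can be written down explicitly.

\begin{proposition}\label{prop:smooth}
There are closed $\Gamma$-invariant convex subsets $K_\epsilon$ of $\Omega$, with $C^2$ boundary in $\Omega$, which decrease to $\C$ as $\epsilon$ decreases to $0$. Their closures converge to $\Cb$, and any neighbourhood of $\C/\Gamma$ in $\Omega/\Gamma$ contains $K_\epsilon/\Gamma$ for small $\epsilon$.
\end{proposition}

\begin{proof}
For $v\in\Oc$, set
\[f(v)=\Bigl(\int_{\Oc}\max(0,\scal vp)^3\,e^{\scal pp}\,\dd p\Bigr)^{1/3},\qquad h(v)=\Bigl(\int_{\Cc}e^{\scal vp}\,\dd p\Bigr)^{-1/5}.\]
The second integral is the characteristic function of the cone $\Oc$ (see \cite{Vin63}). Let $v$ range over a compact subset of $\Oc$. The first integrand is then supported in a fixed closed subcone of the closure of $\Oc$ that avoids $\Lc$. On this subcone, $\scal pp\leq-c|p|^2$ for some $c>0$, by Lemma \ref{lem:linear}(2). On $\Cc$ we similarly have $\scal vp\leq-c|p|$. So both integrals converge, $f^3$ is $C^2$, and $h$ is smooth and positive.

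Both functions are $\Gamma$-invariant and homogeneous of degree $1$. The function $f$ is convex by Minkowski's inequality, and by duality it vanishes exactly on $\Cc\cap\Oc$. The function $h$ is concave, because it is homogeneous and the set $\{h\geq1\}=\{h^{-5}\leq1\}$ is convex. Put
\[K_\epsilon=\{y\in\Omega\mid f(y)\leq\epsilon\,h(y)\}.\]
These sets are invariant and convex, and they decrease to $\C$. The convex function $f-\epsilon h$ is negative on $\C$, so it has no critical point where it vanishes. Hence $K_\epsilon$ has $C^2$ boundary in $\Omega$.

The closures $\overline K_\epsilon$ converge to their intersection. This is a convex body containing $\Cb$ whose interior lies in $\Omega$, hence in $\C$, so it equals $\Cb$. Finally, let $W$ be a compact neighbourhood of $\C/\Gamma$. On $\partial W$, the function $f/h$ is bounded below by a positive number. For smaller $\epsilon$, the connected set $K_\epsilon/\Gamma$ misses $\partial W$, so it lies in $W$.
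\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For small $\epsilon$, the quotient $M_\epsilon=K_\epsilon/\Gamma$ is a compact manifold with $C^2$ boundary. Its normal is timelike by Lemma \ref{lem:linear}(3). As $K_\epsilon$ is contractible, $M_\epsilon$ is homotopy equivalent to $\Sigma_g$, and $\chi(M_\epsilon)=2-2g$. The translates of $\psi$ sum to $1$ on $K_\epsilon$, so \eqref{eq:smooth} gives $\int_{\partial M_\epsilon}\sigma_k=I_k(\overline K_\epsilon)$. Theorem \ref{thm:CGB} now reads
\[\Vol(M_\epsilon)+\tfrac13I_1(\overline K_\epsilon)+\tfrac23I_3(\overline K_\epsilon)=\tfrac{8\pi^2}{3}(g-1).\]
The compact sets $M_\epsilon$ decrease to $\C/\Gamma$. Letting $\epsilon\to0$ and using \eqref{eq:limit}, we get
\[\Vol(\rho)+\tfrac13I_1(\Cb)+\tfrac23I_3(\Cb)=\tfrac{8\pi^2}{3}(g-1).\]
Let $P_j$ be the convex hull of the first $j$ terms of a dense sequence in $\Lambda$. Then $P_j\to\Cb$, so \eqref{eq:limit} and Proposition \ref{prop:polytope} give $I_3(\Cb)=0$ and
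\begin{equation}\label{eq:identity}
\Vol(\rho)=\tfrac{8\pi^2}{3}(g-1)-\tfrac13\lim_{j\to\infty}I_1(P_j)\ \leq\ \tfrac{8\pi^2}{3}(g-1).\qedhere
\end{equation}
\end{proof}

\section{Volume of Hitchin representations}\label{sec:hitchin}

Let $\rho$ be a Hitchin representation. Viewed in $\mathrm{SL}(5,\R)$, it has a Frenet limit curve, by Labourie \cite{Lab06}. We need two of its properties.
\begin{itemize}
\item Any five distinct points of $\Lambda$ span $\R^{2,3}$.
\item When two distinct points of $\Lambda$ tend to $\xi\in\Lambda$, their span tends to a plane $T_\xi$ depending continuously on $\xi$. If $\xi$ is the attracting point of $\rho(\gamma)$, then $T_\xi$ is the sum of the two top eigenlines of $\rho(\gamma)$.
\end{itemize}
The five eigenvalues of $\rho(\gamma)$ have distinct moduli and are stable under inversion. The top two therefore have modulus greater than $1$, and their eigenlines span an isotropic plane. Attracting points are dense in $\Lambda$, so every $T_\xi$ is isotropic.

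\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:identity}, it suffices to prove that $I_1(P_j)\to0$.

We first describe the faces of $P_j$, following Gale's argument for cyclic polytopes \cite{Gal63}. The determinant of five cyclically ordered points of $\Lambda\subset\A$ never vanishes, so its sign is constant. Hence the hyperplane through four points of $\Lambda$ cuts $\Lambda$ into four arcs that lie alternately on its two sides. If this hyperplane carries a facet of $P_j$, two opposite arcs contain no vertex in their interior. Each facet is thus spanned by two pairs of consecutive vertices, and each $2$-dimensional face contains such a pair.

As $j\to\infty$, the span of any two consecutive vertices approaches the compact set of isotropic planes, uniformly. A $3$-dimensional subspace containing an isotropic plane is degenerate. So the spans of the $2$-dimensional faces of $P_j$ approach the set of degenerate subspaces, uniformly.

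Take $(e_1,e_2,\dot u)$ Euclidean orthonormal in \eqref{eq:ridge}, at a point above $\supp\psi$. This point lies in the compact set $\mathcal Z$, so the five vectors in the determinant are bounded independently of $j$. Writing $\Gram$ for the Gram determinant, we obtain
\[\omega_1(e_1,e_2,\dot u)^2=\bigl|\Gram(x,\dd x(e_1),\dd x(e_2))\bigr|\cdot\bigl|\Gram(\nu,\dot\nu)\bigr|\longrightarrow0\]
uniformly, since the first factor tends to $0$. The Euclidean volume of $N(P_j)$ is bounded by Lemma \ref{lem:continuity}, so $I_1(P_j)\to0$.
\end{proof}

\appendix

\section{Exponentially decaying functions}\label{app}

In this appendix, $K$ denotes the curvature of a complete maximal surface $S$ of $\HH^{2,2}$. We use two known facts (see \cite{LT23} and \cite[Theorem 5.3]{SST23}). First, $K\leq0$. Second, the space of pointed complete maximal surfaces, with the smooth topology, is compact modulo isometries. In particular, $|\nabla K|\leq L$ for a universal constant $L>0$.

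A continuous isometry-invariant function on this space is bounded. If it is \emph{exponentially decaying} in the sense of \cite{Lem26a}, its absolute value is at most a constant times $e^{-\alpha\,d(\cdot,\{K<k\})}$, for some $\alpha>0$ and $k<0$. The following statement therefore contains \cite[Theorem C]{Lem26a}, without the hypothesis made there that $K\to0$ at infinity. The proof uses parallel coordinates, as in Fiala \cite{Fia41}.

\begin{proposition}
Let $\alpha>0$ and $k<0$. There is a constant $c$ with the following property. If $X$ is the quotient of a complete maximal surface of $\HH^{2,2}$ by a group of isometries acting freely and properly discontinuously, then
\[\int_Xe^{-\alpha\,d(\cdot,\{K<k\})}\leq c\int_X|K|.\]
\end{proposition}

\begin{proof}
If $\{K<k\}$ is empty, the integrand on the left is zero. Otherwise, choose a regular value $k'\in(k,k/2)$ of $K$ and set $D=\{K\leq k'\}$. It is enough to bound the integral of $e^{-\alpha\,d(\cdot,D)}$. Put $\kappa=|k|/4$ and $\delta=\kappa/L$, so that $|K|\geq\kappa$ within distance $\delta$ of $D$. This settles the integral over $D$.

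Up to a null set, $X\setminus D$ is swept out once by the geodesics leaving $\partial D$ orthogonally, each stopped at its cut time $\tau\in(0,\infty]$. The area element is $J\,\dd r\,\dd s$, where $r=d(\cdot,D)$ and $s$ is arc length on $\partial D$. Along each geodesic, $J>0$ and $J''=|K|J$. Fix one geodesic and let $m=\int_0^\tau|K|J\,\dd r$. It suffices to show that $\int_0^\tau e^{-\alpha r}J\,\dd r\leq cm$.

We have $\int_0^{\min(\delta,\tau)}J\,\dd r\leq m/\kappa$, so we may assume $\tau>\delta$. Then $J\leq m/(\kappa\delta)$ at some point of $[0,\delta]$. Convexity gives $J(r)\geq rJ'(0)$, whence $J'(0)\leq2m/(\kappa\delta^2)$. Moreover, $J'\leq J'(0)+m$ on $[0,\tau)$. For $\delta\leq r<\tau$, it follows that
\[J(r)\leq m\Bigl(\frac1{\kappa\delta}+r+\frac{2r}{\kappa\delta^2}\Bigr),\]
and integrating against $e^{-\alpha r}$ finishes the proof.
\end{proof}

\end{document}
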